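# Assisted dynamical Schwinger effect: a sharp bound on pair production in arbitrary pulsed bifrequent fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron-positron pair production by two superimposed pulses is analyzed for arbitrary polarizations, phases and spatial profiles, magnetic components included. We derive from the Dirac equation an explicit, non-asymptotic upper bound on the residual number of pairs. Its exponent depends only on the peak strengths, the highest frequencies and the envelope. The exponent cannot be improved, since in the weak-field limit it is attained by the homogeneous, collinear, in-phase pulse. That pulse is therefore optimal to exponential accuracy, and no choice of geometry lowers the frequency at which the exponential amplification sets in.

## 1 Introduction

An electric field $E$ turns vacuum fluctuations into $e^-e^+$ pairs at a rate governed by $\exp(-\pi E_c/E)$, where $E_c=m^2/e$ [1]. (We put $\hbar=c=1$ and $e>0$.) Laser fields are far below $E_c$, so it is important to know how much this exponent can be reduced. In the dynamically assisted Schwinger effect [2], the reduction is achieved by adding a weak, rapidly varying field to a strong, slow one.

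Panferov et al. [3] studied two homogeneous, collinear, in-phase oscillations under a common Gauss envelope. Solving the kinetic equation numerically at $E_0=0.2E_c$, they found that the resultant field strength determines the yield at low frequencies, and that a rapid growth begins near the Compton frequency. Other work, reviewed in [4], provides

- (i) semiclassical exponents and prefactors for given homogeneous pulses [5–7], including a threshold frequency that depends logarithmically on the weak amplitude [6],
- (ii) instanton and numerical results for particular inhomogeneous fields, which suggest that spatial variation reduces the yield [8,9],
- (iii) numerical pulse optimization [10] and scans over chirp, polarization, phase and spatial width [11].

These studies treat selected families of fields. They leave open whether some other configuration does exponentially better. General exponential adiabatic theorems [12] do not settle this either, because they neither count pairs nor express their decay rate through field strength and bandwidth.

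Here we show that no such configuration exists. The exponent in our bound is the familiar one for homogeneous fields [5,6,8]. To our knowledge, the new result is that it bounds the total yield of every space-time dependent field with the same amplitudes and bandwidths, without a semiclassical or perturbative approximation. The proof uses a superadiabatic particle number in the spirit of [12,13]. We obtain it from a boundary value problem in imaginary time instead of a truncated series. The decay estimate for that problem adapts ideas from Combes–Thomas bounds and exponential dichotomies [14].

Section 2 sets up the formalism, and section 3 specifies the fields. The results are stated and derived in section 4. Section 5 treats applications and limitations, and section 6 summarizes.

## 2 Theoretical basis

In temporal gauge, $\mathbf E=-\partial_t\mathbf A$, the Dirac Hamiltonian in an external field is

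$$H(t)=\boldsymbol\alpha\cdot\big(-i\nabla-e\mathbf A(t,\mathbf x)\big)+\beta m. \tag{1}$$

Space is either $\mathbb R^3$ or a periodic cube of volume $\mathcal V$, large in Compton units. Let $P_\pm(t)$ be the projectors on the positive and negative spectrum of $H(t)$. The first term in (1) anticommutes with $\beta$. Hence $\{H,\beta\}=2m$, the operator $|H|$ commutes with $\beta$, and

$$|H|\ge m,\qquad P_\pm\beta P_\pm=\pm m|H|^{-1}P_\pm. \tag{2}$$

With the propagator $U$, put $\mathcal P(t)=U(0,t)P_-(t)U(t,0)$. The residual number of pairs is [15]

$$N=\big\|\,[1-\mathcal P(+\infty)]\,\mathcal P(-\infty)\big\|_2^2, \tag{3}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For a homogeneous, linearly polarized field, $N=2\sum_{\mathbf p}f(\mathbf p)$, with $f$ the residual distribution of the kinetic equation used in [3]. Since $f$ is continuous and non-negative, Fatou's lemma gives

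$$n=2\int\frac{d^3p}{(2\pi)^3}f(\mathbf p)\le\liminf_{\mathcal V\to\infty}\frac N{\mathcal V}. \tag{4}$$

We take $\mathbf A(z,\cdot)$ to be an entire function of $z=t+is$, with values in the bounded functions of $\mathbf x$ and real for $s=0$. For the moment we compress $H$ to momenta $|\mathbf p|\le\Lambda$. This preserves (2) and makes all operators bounded. The propagator then extends to complex times, with $U(z,z')^\dagger=U(\bar z',\bar z)$.

Choose a continuous, piecewise continuously differentiable function $b(t)>0$, and put $M=U(t,t+ib)$. Let $\Pi(t)$ be the orthogonal projector on the range of $MP_-(t)$. It is as smooth as $b$, because $\Pi=R(R+R^\dagger-1)^{-1}$ with $R=MP_-M^{-1}$. Define

$$T_-=U(t+ib,t)\,\Pi,\qquad T_+=U(t-ib,t)\,(1-\Pi). \tag{5}$$

Then $T_+^\dagger=(1-\Pi)M$ and $T_\pm=P_\pm T_\pm$.

Write $W(s)=H(t+is)-H(t)$. We differentiate $(1-\Pi)MP_-=0$, using

$$i\dot M=H(t)M-(1+i\dot b)\,M\,H(t+ib),$$

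and multiply by $1-\Pi$ from the left and by $T_-$ from the right. Since $P_+H(t)P_-=0$, we obtain the exact identity

$$D\equiv(1-\Pi)(i\dot\Pi-H)\Pi=T_+^\dagger\big[i\dot P_--(1+i\dot b)W(b)\big]T_-. \tag{6}$$

The operator $i\dot\Pi-[H,\Pi]$ is anti-Hermitian and off-diagonal with respect to $\Pi$, so it equals $D-D^\dagger$. For $\tilde\Pi(t)=U(0,t)\Pi(t)U(t,0)$ it follows that

$$\|\tilde\Pi(t_2)-\tilde\Pi(t_1)\|_2\le\sqrt2\int_{t_1}^{t_2}dt\,\|D\|_2. \tag{7}$$

The upper bound will follow from the exponential smallness of $T_\pm$.

For the lower bound we use the Dykhne formula as proved by Joye, Kunz and Pfister [16]. Consider $ih\,\partial_\zeta\psi=\hat H(\zeta)\psi$, where the $2\times2$ matrix $\hat H$ is real symmetric on the real axis and has eigenvalues $\pm\epsilon$ there, with $\inf\epsilon>0$. Assume that

- $\hat H$ is analytic in a strip around the real axis and approaches limits at $\pm\infty$ as $O(|\mathrm{Re}\,\zeta|^{-2})$,
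- $\epsilon^2$ has exactly one zero $\zeta_0$ in the upper half of the strip, and this zero is simple,
- there is a path in the strip from $-\infty$ to $+\infty$, passing above $\zeta_0$, along which the continuation of $\Theta=\int_0^\zeta\epsilon\,d\zeta'$ has non-increasing imaginary part (a dissipative path).

Then the transition probability is

$$f=e^{-4\,\mathrm{Im}\,\Theta(\zeta_0)/h}\,[1+O(h)]. \tag{8}$$

## 3 Field models

We describe a general pulse by a continuous majorant $\mathcal E$, such that

$$|e\,\mathbf n\cdot\mathbf E(t+is,\mathbf x)|\le\mathcal E(t,s) \tag{9}$$

for $s\ge0$, all $\mathbf x$ and all real unit vectors $\mathbf n$. We assume throughout that $\mathcal E\to0$ for $|t|\to\infty$, uniformly for bounded $s$. We put

$$a(t,s)=\int_0^s ds'\,\mathcal E(t,s'),\qquad \xi=\sup_{t\in\mathbb R,\;\mathbf x}\frac{|e\mathbf A|}{m}, \tag{10}$$

and assume $\xi<\infty$. No condition is imposed on spatial derivatives or on the magnetic field.

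Suppose that $\mathcal E(t,s)\le\bar{\mathcal E}(s)$, with $\bar{\mathcal E}$ positive and non-decreasing. Let $\bar a(s)=\int_0^s\bar{\mathcal E}\,ds'$ and define

$$S=4\int_0^{s_*}ds\,\sqrt{m^2-\bar a(s)^2},\qquad \bar a(s_*)=m. \tag{11}$$

Convexity gives $\bar a(s)\le ms/s_*$ on $[0,s_*]$, and therefore

$$S\ge\pi ms_*. \tag{12}$$

The general bifrequent pulse is

$$\mathbf E=e^{-t^2/2\tau^2}\,[\mathbf E_1(t,\mathbf x)+\mathbf E_2(t,\mathbf x)],\qquad |\mathbf E_1|\le E_0,\quad |\mathbf E_2|\le k_EE_0. \tag{13}$$

At each point, field "1" contains only frequencies up to $\omega$, and field "2" only frequencies up to $\Omega=k_\omega\omega$. Otherwise both are arbitrary. We also allow $\tau=\infty$, in which case the fields $\mathbf E_j$ themselves must decay.

An entire function of exponential type $\omega$ that is real and bounded by $E_0$ on the real axis has modulus at most $E_0\cosh\omega s$ at $t+is$. This is the Duffin–Schaeffer inequality [17]. Applied to $\mathbf n\cdot\mathbf E_j$, it shows that the whole class (13) has the majorant

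$$\bar{\mathcal E}(s)=eE_0\,(\cosh\omega s+k_E\cosh\Omega s)\,e^{s^2/2\tau^2}. \tag{14}$$

For finite $\tau$ one may take $\mathcal E=\bar{\mathcal E}\,e^{-t^2/2\tau^2}$.

The pulse of [3] is the homogeneous, linearly polarized member

$$E(t)=E_0\,(\cos\omega t+k_E\cos\Omega t)\,e^{-t^2/2\tau^2}. \tag{15}$$

Its Fourier transform is a sum of Gaussians with positive coefficients. It is thus a special case of the homogeneous, linearly polarized pulses

$$E(t)=E_0\,g(eE_0t/m),\qquad g(\zeta)=\int_0^\infty d\nu\,\varrho(\nu)\cos\nu\zeta. \tag{16}$$

Here $\varrho\ge0$ is a nonzero integrable function with all exponential moments finite, and $g=O(|\mathrm{Re}\,\zeta|^{-3})$ in every horizontal strip. For such pulses we take $\bar{\mathcal E}(s)=eE(is)$. For (15) this coincides with (14).

By the weak-field limit we mean $h=E_0/E_c\to0$ at fixed $g$. For (13) and (15), it keeps $k_E$, $k_\omega$, $\omega\tau$ and the Keldysh parameter $m\omega/eE_0$ fixed at arbitrary values. Then $S=\hat S/h$, with $\hat S$ independent of $h$.

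## 4 Analytical results

We establish three statements.

**(A) General bound.** Let $mb(t)\ge1$ and $a(t,b(t))\le m-\delta$ for all $t$, with some $\delta>0$. Put

$$\phi(t,s)=\int_0^s ds'\sqrt{m^2-a(t,s')^2},\qquad F(t)=\sup_{0\le s\le b(t)}\|e\mathbf E(t+is,\cdot)\|_{L^2}.$$

If the following integral is finite, the limits in (3) exist in operator norm, and

$$N\le1.4\cdot10^8\,m\,(1+\xi)^{7/2}\left[\frac m\delta\int dt\,(1+|\dot b|)\,(mb)^5\,F\,e^{-2\phi(t,b)}\right]^2. \tag{17}$$

**(B) Universal exponent.** If $ms_*\ge2$, then, with $b=s_*-1/m$ in the definition of $F$,

$$\boxed{\;N\le10^4\,m\,(1+\xi)^{7/2}\Big(\int dt\,F\Big)^2\,S^{12}\,e^{-S}.\;} \tag{18}$$

**(C) Sharpness.** For every pulse (16), and in particular for (15),

$$\lim_{h\to0}\,h\ln(n/m^3)=-\hat S. \tag{19}$$

### Derivation of (A) and (B)

*Decay in imaginary time.* Fix $t$, suppress it in the notation, and put $L=mb$. For a unit vector $\psi(0)$ in the range of $\Pi$, the function $\psi(s)=U(t+is,t)\psi(0)$ satisfies

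$$\psi'=[H+W(s)]\psi,\qquad P_+\psi(b)=0. \tag{20}$$

Write $W=X+iY$ with Hermitian $X$ and $Y$. Both anticommute with $\beta$, and by (9) both have norm at most $a(s)$. In particular, $\|W\|\le2a\le2m$.

Consider $Q=-\langle\psi,\beta\psi\rangle$. Since $\beta(H-\beta m+X)$ is anti-Hermitian,

$$-Q'=2m\|\psi\|^2+2\langle\psi,i\beta Y\psi\rangle .$$

The momentum operator and the real part of the vector potential have dropped out. This is why the spatial structure of the field plays no role.

The operator $i\beta Y$ connects the upper and lower components $\psi_{1,2}$ of $\psi$. Its expectation value is therefore at most $2a\|\psi_1\|\|\psi_2\|=a\sqrt{\|\psi\|^4-Q^2}$ in modulus. Since $a^2+\phi'^2=m^2$, the Cauchy–Schwarz inequality gives

$$a\sqrt{\|\psi\|^4-Q^2}+\phi'|Q|\le m\|\psi\|^2 .$$

Hence

$$-Q'\ge2\phi'|Q|,\qquad -Q'\ge2\delta\|\psi\|^2. \tag{21}$$

By (2), $Q(b)\ge0$. As $Q$ decreases and $Q(0)\le1$, the first inequality yields $0\le Q\le e^{-2\phi}$. We multiply the second by $e^{2\phi}$ and integrate by parts:

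$$2\delta\int_0^b ds\,e^{2\phi}\|\psi\|^2\le Q(0)+\int_0^b ds\,2\phi'e^{2\phi}Q\le1+2L\le3L. \tag{22}$$

*Control of high energies.* The integral form of (20) is

$$\begin{aligned}P_-\psi(s)&=e^{-s|H|}P_-\psi(0)+\int_0^s ds'\,e^{-(s-s')|H|}P_-W(s')\psi(s'),\\ P_+\psi(s)&=-\int_s^b ds'\,e^{-(s'-s)|H|}P_+W(s')\psi(s').\end{aligned} \tag{23}$$

Using $|H|\ge m\ge\phi'$ and then (22), we get

$$e^{\phi(s)}\|\psi(s)\|\le1+2m\int_0^b ds'\,e^{\phi}\|\psi\|\le1+L\sqrt{6m/\delta}\le4L\sqrt{m/\delta}. \tag{24}$$

Let $J=|H/m|^{7/8}$. For $\lambda\ge m$ one has $\lambda^{7/8}\le m^{7/8}+(\lambda-m)^{7/8}$, and hence

$$\|Je^{-\sigma|H|}\|\le e^{-m\sigma}\,[1+(m\sigma)^{-7/8}].$$

The integral of the bracket over $0\le\sigma\le b$ is at most $9b$. Inserting this estimate and (24) into (23) at $s=b$ gives

$$\|JT_\pm\|\le\big(2+72L^2\sqrt{m/\delta}\,\big)e^{-\phi(b)}\le74L^2\sqrt{m/\delta}\;e^{-\phi(b)}. \tag{25}$$

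For $T_+$ we have used that $U(t-is,t)(1-\Pi)$ solves the same problem with $(H,\beta,W)$ replaced by $(-H,-\beta,-W^\dagger)$.

*Summation over states.* Let $H_0$ be the free Hamiltonian and $J_0=|H_0/m|^{7/8}$. From $\|H_0H^{-1}\|\le1+\xi$ and the operator monotonicity of the power $7/8$, we have $\|J_0J^{-1}\|\le(1+\xi)^{7/8}$.

For a complex vector field $\mathbf V(\mathbf x)$, we evaluate the Hilbert–Schmidt norm in momentum space. Bounding the product of the two momentum weights by the mean of their squares gives

$$\|J_0^{-1}\boldsymbol\alpha\cdot\mathbf V\,J_0^{-1}\|_2^2\le4\|\mathbf V\|_{L^2}^2\int\frac{d^3p}{(2\pi)^3}\Big(1+\frac{p^2}{m^2}\Big)^{-7/4}\le m^3\|\mathbf V\|^2_{L^2}. \tag{26}$$

The integral is below $0.12\,m^3$, so the final inequality also holds for the momentum sum in a large cube.

Differentiating $[H,P_-]=0$ gives

$$P_+\dot P_-P_-=-\int_0^\infty d\sigma\,e^{-\sigma|H|}P_+\,(e\boldsymbol\alpha\cdot\mathbf E)\,P_-e^{-\sigma|H|}.$$

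We now write $T_\pm=J^{-1}JT_\pm$ in (6) and apply (25) and (26). The term $\dot P_-$ contributes a factor $F/2m$. The term with $W(b)$ contributes $|1+i\dot b|\,bF$. Their sum is at most $\frac32(1+|\dot b|)bF$, so

$$\|D\|_2\le d(t)\equiv\tfrac32\,74^2\,(1+\xi)^{7/4}\,m^{1/2}\,\frac m\delta\,(1+|\dot b|)\,L^5F\,e^{-2\phi(b)}. \tag{27}$$

*Asymptotic times and removal of the cutoff.* Equation (21) implies $\int_0^b\|\psi\|^2ds\le1/2\delta$. We combine this with the second line of (23) at $s=0$ and with its counterpart for $1-\Pi$:

$$\|\Pi-P_-\|\le\|P_+\Pi\|+\|P_-(1-\Pi)\|\le r(t)\equiv\Big(\frac8\delta\int_0^b ds\,a^2e^{-2ms}\Big)^{1/2}.$$

By dominated convergence, $r(t)\to0$ for $|t|\to\infty$. With (7), we obtain

$$\mathcal P(t_2)-\mathcal P(t_1)=K+K',\qquad \|K\|_2\le\sqrt2\int_{t_1}^{t_2}dt\,d(t),\quad\|K'\|\le r(t_1)+r(t_2). \tag{28}$$

These bounds do not depend on $\Lambda$. Extend the compressed Hamiltonian by $H_0$ above the cutoff. For $\Lambda\to\infty$, the potential terms converge strongly and are uniformly bounded. The real-time propagators then converge strongly by the Dyson series, and the projectors $P_-$ do so because of the common gap. Taking weak limits of $K$ and $K'$ along a subsequence proves (28) without cutoff.

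Consequently, $\mathcal P(t)$ has norm limits at $\pm\infty$. Weak lower semicontinuity of $\|\cdot\|_2$ gives

$$N\le\|\mathcal P(+\infty)-\mathcal P(-\infty)\|_2^2\le2\Big(\int dt\,d(t)\Big)^2,$$

which is (17).

For (B), choose $b=s_*-1/m$. Convexity of $\bar a$ permits $\delta=1/s_*$, and $4\phi(t,b)\ge S-4$. By (12), both $mb$ and $m/\delta$ are at most $S/\pi$. Since $1.4\cdot10^8\exp(4)\,\pi^{-12}<10^4$, (18) follows.

### Derivation of (C)

For a pulse (16), the quantities $\xi$ and $\int dt\,F/(m\sqrt{\mathcal V})$ stay bounded as $h\to0$. Equations (4) and (18) thus give the upper bound in (19).

For the lower bound put $\mathbf q=\mathbf p/m$, $\zeta=u+iv$ and $G=\int_0^\zeta g\,d\zeta'$. Each spin state obeys the two-level equation of section 2, with

$$\hat H=\sqrt{1+q_\perp^2}\,\sigma_1+(q_\parallel+G)\,\sigma_3,\qquad\epsilon^2=1+q_\perp^2+(q_\parallel+G)^2.$$

Analyticity, decay and the gap are immediate. We verify the other two hypotheses of (8), first at $\mathbf q=0$.

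Write $G(iv)=i\hat a(v)$ and define $v_*$ by $\hat a(v_*)=1$. Then $\hat S=4\int_0^{v_*}\sqrt{1-\hat a^2}\,dv$. Positivity of $\varrho$ implies

$$|\mathrm{Im}\,G|=\Big|\int d\nu\,\varrho(\nu)\cos\nu u\,\frac{\sinh\nu v}{\nu}\Big|<\hat a(v)\qquad(u\ne0,\ v>0). \tag{29}$$

Moreover, $\mathrm{Im}\,G\to0$ for $|u|\to\infty$.

Choose a strip whose upper edge lies slightly above $v_*$. In its upper half, $|\mathrm{Im}\,G|\ge1$ is possible only near $iv_*$. There $\mathrm{Re}\,g>0$, so $\mathrm{Re}\,G$ vanishes only at $u=0$. Hence $\epsilon^2\in(-\infty,0]$ only on the cut $u=0$, $v\ge v_*$. The only zero is $iv_*$, and it is simple.

With the principal square root, define the continuous function

$$I(u,v)=\int_0^v dv'\,\mathrm{Re}\,\epsilon(u+iv').$$

Off the cut, $I=\mathrm{Im}\,\Theta$ and $\partial_vI>0$. Fix $v_1>v_*$ inside the strip. From $(\mathrm{Re}\,\epsilon)^2\ge\mathrm{Re}(\epsilon^2)\ge1-(\mathrm{Im}\,G)^2$ and (29), we find

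$$I(u,v_1)>I(0,v_1)=\hat S/4\quad(u\neq0),\qquad\liminf_{|u|\to\infty}I(u,v_1)\ge v_1>\hat S/4. \tag{30}$$

Continue $\epsilon$ from the left along $v=v_1$. At $u=0$ it equals $-i\sqrt{\hat a(v_1)^2-1}$. The continued $\mathrm{Im}\,\Theta$ therefore decreases strictly on some segment $|u|\le u_1$. For $u>0$ the continued root is minus the principal one. On this segment, $I$ thus decreases for $u<0$ and increases for $u>0$.

By (30) we can choose $c$ with $\hat S/4<c<\inf_{|u|\ge u_1}I(u,v_1)$. Then $I(u,v_1)\le c$ holds exactly on a subsegment around $u=0$. On either side of it, the equation $I=c$ defines a curve $v(u)<v_1$ extending to infinity. The two level curves and the subsegment form a dissipative path above $iv_*$.

This construction persists for small $\mathbf q$. Outside a thin column around $u=0$, $\mathrm{Re}\,\epsilon$ is bounded away from zero, and $\epsilon$ varies uniformly continuously with $\mathbf q$. On the segment, $\mathrm{Im}\,\epsilon$ stays negative. The inequalities that fix $c$ are strict. The simple zero $\zeta_0(\mathbf q)$ remains unique and moves continuously.

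Thus (8) holds for each small $\mathbf q$, and $4\,\mathrm{Im}\,\Theta(\zeta_0)\to\hat S$ for $\mathbf q\to0$. Given $\eta>0$, it follows that $f\,e^{(\hat S+\eta)/h}\to\infty$ at every point of a ball in $\mathbf q$. By Fatou's lemma, $n\,e^{(\hat S+\eta)/h}\to\infty$. This proves (19).

### Consequences for the bifrequent field

Take any field (13) with finite $\tau$ and $\mathbf A(-\infty)=0$, and let $\ell=m/[eE_0(1+k_E)]$. In the cube one has

$$\xi\le\sqrt{2\pi}\,\tau/\ell,\qquad F\le\sqrt{2\mathcal V}\,\bar{\mathcal E}(s_*)\,e^{-t^2/2\tau^2}.$$

For $ms_*\ge2$, (18) therefore gives, uniformly over the class,

$$\frac N{\mathcal V}\le4\pi\cdot10^4\,m\,\Big(1+\sqrt{2\pi}\,\frac\tau\ell\Big)^{7/2}\tau^2\,\bar{\mathcal E}(s_*)^2\,S^{12}e^{-S}. \tag{31}$$

The factor in front of $S^{12}e^{-S}$ is constant in the weak-field limit. Comparison with (19) shows that **the pulse (15) maximizes the pair density over the whole class, to exponential accuracy.**

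For $\tau=\infty$ the exponent is also the best possible. To see this, replace $\cos\omega t$ in (15) by

$$\cos[(1-\eta)\omega t]\,\left[\frac{\sin(\eta\omega t/4)}{\eta\omega t/4}\right]^4,$$

and likewise for $\Omega$. These pulses belong to both (13) and (16), and their exponents $\hat S$ tend to that of (14) as $\eta\to0$. For $k_E=0$, this identifies the Brezin–Itzykson exponent [5] as the sharp limit for all pulses of given peak strength and bandwidth.

Other geometries can be exponentially worse. If the two fields point along fixed orthogonal directions, the sum in (14) may be replaced by $(\cosh^2\omega s+k_E^2\cosh^2\Omega s)^{1/2}$. For $k_E>0$ this strictly increases $\hat S$.

We can now delimit the rule of [3] that the resultant field strength determines the yield. That rule corresponds to the exponent $S_{\rm res}=\pi m\ell$. Since $\bar a(s)\ge ms/\ell$, we have $S\le S_{\rm res}$ and $s_*\le\ell$. Convexity gives $s_*\ge m\ell/\bar a(\ell)$. With (12) and $\mathrm{shc}\,x=\sinh x/x$,

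$$\frac{(1+k_E)\,e^{-\ell^2/2\tau^2}}{\mathrm{shc}\,\omega\ell+k_E\,\mathrm{shc}\,\Omega\ell}\le\frac S{S_{\rm res}}\le1. \tag{32}$$

Now let $\omega\ell$, $\ell/\tau$ and $k_E$ tend to zero, with $\Omega\ell=\lambda\ln(1/k_E)$. Then $\bar a(\ell y)/m$ tends to $y$ for $y<1/\lambda$ and diverges for $y>1/\lambda$. Dominated convergence gives

$$\frac S{S_{\rm res}}\to\frac4\pi\int_0^{\min(1,1/\lambda)}dy\,\sqrt{1-y^2}. \tag{33}$$

The exponent therefore starts to drop at $\Omega\simeq(eE_0/m)\ln(1/k_E)$. This logarithmic scale was found semiclassically for particular fields in [6]. By (31), no spatial profile, polarization or chirp within the given bands can lower it.

## 5 Discussion

For the parameters of [3], namely $E_0=0.2E_c$, $k_E=0.25$, $\omega\le0.05m$ and $\omega\tau=5$, one has $\ell=4/m$. Equation (32) keeps $S$ within 15% of $S_{\rm res}$ for $\Omega\le0.5m$, which is consistent with the plateau reported there. The onset appears near the Compton frequency because $\ell$ is of order $1/m$ at this field strength. For weaker fields at fixed $k_E$, it moves down in proportion to $E_0$.

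The combination of a petawatt laser and an XFEL was outside the numerical range of [3]. Take $E_0=10^{-3}E_c$, $\omega=3$ eV, $k_E=10^{-2}$, $\Omega=0.1m\approx51$ keV and $\tau=\infty$. Then

$$\bar a(97/m)/m<0.098+10^{-4}\sinh9.7<1 .$$

Hence $S>97\pi>300$ and $S^{12}e^{-S}<10^{-100}$, for any field geometry that respects these peak values and bandwidths. The remaining factors in (18) are powers of the amplitude, duration and volume. Resonant accumulation over many cycles is included in the bound.

For freely propagating pulses, $F(t)$ does not decay, and (A) has to be used instead of (B). Consider (13) with $\tau=\infty$, $ms_*\ge2$ and $\Omega\le m/2$. Assume the usual dispersive bounds for a smooth wave packet,

$$\mathcal E(t,s)\le c_1e^{\Omega s}/|t|,\qquad\|e\mathbf E(t+is)\|_{L^2}\le c_2e^{\Omega s}.$$

Put $b_0=s_*-1/m$ and $t_0=2c_1e^{\Omega b_0}/(m\Omega)$, and choose

$$b(t)=b_0+\Omega^{-1}\ln\max(1,|t|/t_0).$$

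For $|t|>t_0$ one has $a\le m/2$, so $2\phi\ge S/2-2+\sqrt3\,m(b-b_0)$. The integrand in (17) then decays at least as $|t|^{1-2\sqrt3}\ln^5|t|$. Moreover, $\bar a(s_*)=m$ implies $e^{\Omega b_0}\le1+2m\Omega/(ek_EE_0)$. The bound thus retains the factor $e^{-S}$ with a power-law prefactor.

The results have several limitations. They concern external fields, without back reaction or radiative corrections. Analyticity in time is essential, since an abrupt switch supplies arbitrarily high frequencies. The prefactor in (18) is crude and gives no useful numerical constraint at $E_0=0.2E_c$. Finally, sharpness is proved for the exponent, in the weak-field limit, by means of homogeneous pulses. We have not shown that source-free pulses of finite energy attain it.

## 6 Summary

We have bounded the total number of pairs created by a general electromagnetic pulse in terms of the growth of its electric field in imaginary time. For two components with given peak strengths, bandwidths and envelope, the yield is at most a power-law factor times $e^{-S}$, with $S$ given by (11) and (14). The homogeneous in-phase pulse attains this exponent in the weak-field limit, for all amplitude and frequency ratios. Under these constraints, shaping, focusing and polarization control cannot lower the exponent any further.
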